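\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,enumitem,tikz-cd}
\usepackage[margin=1.18in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem*{unnumberedtheorem}{Theorem}
\newtheorem*{unnumbereddefinition}{Definition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\bN}{\mathbb N}
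\newcommand{\bZ}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cat}{\mathcal C\!\mathit{at}}
\newcommand{\wk}[1]{\mathit{Cat}_{(\infty,#1)}}
\newcommand{\sn}[1]{[#1\cat]_\infty}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\lax}{\mathrm{lax}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator*{\colim}{colim}

\title{$(\infty,n)$-Limits in strict $n$-categories: the exact range of consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moser, Rasekh and Rovelli proved that $(\infty,2)$-limits in a strict $2$-category are its homotopy $2$-limits. We show that the corresponding statement for strict $n$-categories holds if and only if $n\leq4$. For $n\geq5$ it still holds for diagrams indexed by categories, but both implications fail for shapes equivalent to $2$-categories.
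\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Strict and weak limits in the literature}

Moser--Rasekh--Rovelli \cite{MRR1} define the limit of a diagram in an $(\infty,n)$-category as a terminal object in a double $(\infty,n-1)$-category of cones. A strict $n$-category $\cC$ has a nerve $N\cC$, which is an $(\infty,n)$-category, so their definition applies to diagrams in $\cC$. Strict $n$-categories also have a homotopy theory of their own, with explicit notions of transformation and cone. One would like to know whether these explicit cones compute $(\infty,n)$-limits. The following comparisons are known.
\begin{itemize}[leftmargin=*]
\item The notion of $(\infty,n)$-limit does not change when $n$ increases \cite{MRR1}. For strict $2$-categories it is the notion of homotopy $2$-limit, as shown in \cite{MRR1} using \cite{cM}. See \cite{GHL} for related results in dimension $2$.
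\item For all $n$, it agrees with the notion of homotopy limit in a category enriched over a model of weak $(\infty,n-1)$-categories \cite{MRR2}. To apply this to $\cC$, one first replaces the homs of $\cC$ by their nerves, so the cones on both sides are weak.
\item For all $n$, strict $n$-limits, whose universal property holds up to isomorphism, are terminal objects in a strict double $(n-1)$-category of cones \cite{MSV}. These limits are not homotopy invariant.
\end{itemize}
We know of no comparison between the strict homotopical notion and the weak notion for $n\geq3$. The purpose of this paper is to settle the question for every finite $n$. As in the consistency theorems of \cite{MRR1}, all limits are conical; we do not treat weights.

\subsection*{Limits in terms of pseudo-cones}

The result that we extend is the second main theorem of \cite{MRR1}.

\begin{unnumberedtheorem}[Moser--Rasekh--Rovelli]
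For a $2$-functor $K\colon\cJ\to\cC$, the homotopy $2$-limit objects of $K$ are precisely the $(\infty,2)$-limit objects of $NK\colon N\cJ\to N\cC$.
\end{unnumberedtheorem}

Homotopy $2$-limits are defined using the $2$-category $[\cJ,\cC]^\ps$ of $2$-functors, pseudo-natural transformations and modifications. The Gray tensor product gives such an $n$-category $[\cJ,\cC]^\ps$ for every $n$. Its cells are the higher lax transformations whose components at cells of $\cJ$ of positive dimension are equivalences. This leads to the following definition, which for $n=2$ is equivalent to the usual one.

\begin{unnumbereddefinition}
Let $K\colon\cJ\to\cC$ be a functor of strict $n$-categories and $q\colon\widehat\cJ\to\cJ$ a cofibrant replacement. An object $\ell$ of $\cC$ is a \emph{homotopy $n$-limit object} of $K$ if some pseudo-cone $\lambda\colon\Delta\ell\to Kq$ induces, for all objects $c$, an equivalence of $(n-1)$-categories
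\[\cC(c,\ell)\longrightarrow[\widehat\cJ,\cC]^\ps(\Delta c,Kq).\]
\end{unnumbereddefinition}

\subsection*{Overview of the results}

Our main result gives the exact range of consistency, in terms of the dimension of the target and the dimension of the shape. It combines Theorems~\ref{thm:four}, \ref{thm:cat}, \ref{thm:ex1} and~\ref{thm:ex2}.

\begin{thmalph}\label{thmA}
For $1\leq d\leq n$, consider all functors $K\colon\cJ\to\cC$ of strict $n$-categories such that $\cJ$ is equivalent to a strict $d$-category. The following are equivalent.
\begin{enumerate}[leftmargin=*]
\item For all such $K$, every homotopy $n$-limit object of $K$ is an $(\infty,n)$-limit object of $NK$.
\item For all such $K$, every $(\infty,n)$-limit object of $NK$ is a homotopy $n$-limit object of $K$.
\item We have $n\leq4$ or $d=1$.
\end{enumerate}
\end{thmalph}

The discrepancy comes entirely from the shape. The nerve has a homotopical left adjoint $\St$, and we prove as Theorem~\ref{thm:transpose} a comparison that holds in every dimension.

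\begin{thmalph}\label{thmB}
Let $X$ be an $(\infty,n)$-category and $\cC$ a strict $n$-category. The $(\infty,n)$-limit objects of a diagram $X\to N\cC$ are precisely the homotopy $n$-limit objects of its transpose $\St X\to\cC$.
\end{thmalph}

Thus Theorem~\ref{thmA} is a statement about the counit $\St N\cJ\to\cJ$. We show that this map attaches only cells of dimension at least $5$. Taking cones turns these into cells of dimension at least $6$. Such cells impose no condition in a $4$-category, whereas in a $5$-category they can impose equations.

Finally, we show as Theorem~\ref{thm:nogo} that the failure for $n\geq5$ does not depend on our choice of cones.

\begin{thmalph}\label{thmC}
For $n\geq5$, no notion of diagrams and cones in strict $n$-categories can both recover $(\infty,n)$-limits and take one-point unions of finite polygraphs to pullbacks.
\end{thmalph}

Several ingredients come from elsewhere. Pseudo-transformations in all dimensions correspond to the pseudo Gray tensor product of Henry--Loubaton \cite{HL}, who also study strictification in a complicial model. We rely on Campion's pasting theorem \cite{Cam} and on the rectification of weak $2$-categories \cite{Hau}. For $d=1$ we follow the strategy by which Guetta \cite{Gue} computes the polygraphic homology of a category. Our counterexamples start from the observation of Ara--Maltsiniotis, reported in \cite{Gue}, that $B^2\bN$ is free on one $2$-cell but has the homotopy type of $\CP^\infty$. That example does not itself separate the two notions in the target we use, since neither limit exists for it. We construct shapes for which exactly one does.

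\section{Homotopy limits in a strict \texorpdfstring{$n$}{n}-category}

We recall $(\infty,n)$-limits in Section~\ref{sec:weak}, define homotopy $n$-limits in Section~\ref{sec:strict}, and construct the functor comparing them in Section~\ref{sec:kappa}.

Throughout, ``$n$-category'' means strict $n$-category. We write $D^k$ for the free $k$-cell, $\partial D^k$ for its boundary, and $\Sigma A$ for the category with two objects and one non-trivial hom $A$. The \emph{$k$-fold homs} of a strict or weak higher category are the homs between its parallel $(k-1)$-cells. The inclusions $\wk n\subset\wk m$ preserve limits and colimits. We denote their left adjoints by $L_n$ and set $|X|=L_0X$. The functor $L_n$ preserves finite products and is computed by applying $L_{n-1}$ to homs and completing \cite{GH}. We write $\Fun(X,Z)$ for the internal hom of $\wk n$.

\subsection{\texorpdfstring{$(\infty,n)$}{(infinity,n)}-Limits in terms of homs}\label{sec:weak}

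Regard $(\infty,n)$-categories as Segal objects in $\wk{n-1}$, and let $[X,Z]$ be the internal hom of Segal objects. For an object $d$ of a Segal object $D$, let $D\sslash d$ be the fiber of $\ev_1\colon[[1],D]\to D$ at $d$. For $K\colon X\to Z$ in $\wk n$, let $\Cone_XK$ be the pullback of $[X,Z]\sslash K$ along $\Delta\colon Z\to[X,Z]$. Following \cite{MRR1}, an object $\ell$ is an \emph{$(\infty,n)$-limit object} of $K$ if, for some object $(\ell,\lambda)$, the projection $\Cone_XK\sslash(\ell,\lambda)\to\Cone_XK$ is an equivalence.

\begin{defn}
Given a functor $\Delta\colon Z\to F$ of $(\infty,n)$-categories and an object $K$ of $F$, an object $\ell$ of $Z$ is a \emph{limit of $K$ relative to $F$} if there is $\lambda\colon\Delta\ell\to K$ such that $\lambda\circ\Delta(-)\colon Z(c,\ell)\to F(\Delta c,K)$ is an equivalence for all objects $c$.
\end{defn}

The next lemma is a form of the conical comparison in \cite{MRR2}. We prove the version that we use.

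\begin{lem}\label{lem:homs}
The $(\infty,n)$-limit objects of $K\colon X\to Z$ are the limits of $K$ relative to $\Fun(X,Z)$.
\end{lem}

\begin{proof}
Call a map $p\colon E\to D$ of Segal objects a right fibration if the maps $E_m\to D_m\times_{D_0}E_0$ given by the last vertex are equivalences. Then $D\sslash d\to D$ is a right fibration, and a right fibration $p$ induces equivalences $E\sslash e\to D\sslash pe$. Indeed, both facts hold for Segal spaces \cite{Ras}, and the functors $\Map(T,-)$, for $T\in\wk{n-1}$, preserve these constructions and jointly reflect equivalences.

The projection $\Cone_XK\sslash(\ell,\lambda)\to\Cone_XK$ is therefore identified with a map $Z\sslash\ell\to\Cone_XK$ of right fibrations over $Z$. As $Z_0$ is a space, it is an equivalence if and only if it is one on fibers, where it is $\lambda\circ\Delta(-)\colon Z(c,\ell)\to[X,Z](\Delta c,K)$. Finally, $\Fun(X,Z)\to[X,Z]$ is an equivalence on homs, because maps from $\Sigma T$ into either side are maps $\Sigma T\times X\to Z$.
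\end{proof}

\subsection{Homotopy \texorpdfstring{$n$}{n}-limits}\label{sec:strict}

For $n\leq\omega$, the category $n\cat$ carries the folk model structure \cite{LMW}, whose underlying $\infty$-category we denote by $\sn n$. All objects are fibrant and the weak equivalences are the equivalences of $n$-categories. The left adjoint $\tau_n$ of $n\cat\subset\omega\cat$ is left Quillen, and the maps $\tau_n(\partial D^k\to D^k)$ generate the cofibrations. A fibration $p$ induces fibrations on homs and lifts equivalences: every equivalence cell with source $px$ is the image of one with source $x$ \cite{FHM}.

We use the word \emph{polygraph} for a free $\omega$-category, and refer to \cite{Poly} for their basic theory. Every $n$-category $\cJ$ has a \emph{resolution}, that is, a trivial fibration $P\to\cJ$ from a polygraph, and then $\tau_nP\to\cJ$ is a cofibrant replacement. The chain complex $\ch P$ of a polygraph is free on its generators. A non-identity $k$-cell of $P$ is a $\circ_{k-1}$-composite of whiskerings of the generators that occur in its class in $\ch_kP$.

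We write $\otimes$ for the Gray tensor product \cite[Appendix~A]{AM}, and define $[\cJ,\cC]^\lax$ by
\[\Hom(A,[\cJ,\cC]^\lax)=\Hom(A\otimes\cJ,\cC).\]
It is an $n$-category if $\cC$ is, and $\tau_n(-\otimes-)$ makes $n\cat$ a monoidal model category \cite{AL}. For a $k$-cell $x$ of $A$ and an $l$-cell $y$ of $B$, let $x\otimes y$ be the image in $A\otimes B$ of the top cell of $D^k\otimes D^l$. If $A$ and $B$ are polygraphs, then $A\otimes B$ is the polygraph generated by the tensors of generators, and $\ch(A\otimes B)=\ch A\otimes\ch B$.

\begin{defn}
The cell $x\otimes y$ is \emph{mixed} if $k,l>0$. A functor out of $A\otimes B$ is \emph{pseudo} if it takes all mixed cells to equivalences.
\end{defn}

\begin{lem}\label{lem:pseudo}
Let $F\colon A\otimes B\to\cC$ be a functor.
\begin{enumerate}[leftmargin=*]
\item If $A$ and $B$ are polygraphs, every non-identity mixed cell is a composite of whiskerings of mixed generators of the same dimension. Hence $F$ is pseudo as soon as it takes the mixed generators to equivalences.
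\item The cells $D^l\to B$ such that $F$ is pseudo on $A\otimes D^l$ form a sub-$\omega$-category of $B$. The same holds with the roles of $A$ and $B$ exchanged.
\end{enumerate}
\end{lem}

\begin{proof}
The class of $x\otimes y$ is $[x]\otimes[y]\in\ch_kA\otimes\ch_lB$, which gives (1). In (2), closure under sources, targets and identities is clear. Closure under $\circ_i$ follows from (1) applied to $D^k\otimes(D^l\amalg_{D^i}D^l)$, for each cell $D^k\to A$.
\end{proof}

\begin{defn}
Let $[\cJ,\cC]^\ps\subset[\cJ,\cC]^\lax$ be the sub-$n$-category of pseudo functors $D^k\otimes\cJ\to\cC$. Given $K\colon\cJ\to\cC$ in $n\cat$ and a cofibrant replacement $q\colon\widehat\cJ\to\cJ$, an object $\ell$ is a \emph{homotopy $n$-limit object} of $K$ if there is a $1$-cell $\lambda\colon\Delta\ell\to Kq$ in $[\widehat\cJ,\cC]^\ps$ such that
\[\lambda\circ\Delta(-)\colon\cC(c,\ell)\longrightarrow[\widehat\cJ,\cC]^\ps(\Delta c,Kq)\]
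is an equivalence for all objects $c$.
\end{defn}

\begin{rmk}\label{rmk:indep}
By Proposition~\ref{prop:hom} below, the choice of $q$ is irrelevant. Since $[\tau_nP,\cC]^\ps=[P,\cC]^\ps$, the notion does not change if we regard $\cJ$ and $\cC$ as $m$-categories for some $m\geq n$. The same is true of $(\infty,n)$-limits by the first main theorem of \cite{MRR1}.

For $n=2$, take $q$ to be a trivial fibration that is bijective on objects. Two $1$-cells with the same image are then related by a unique $2$-cell over the identity, so a pseudo-cone over $Kq$ has the same component at both. Hence pseudo-cones over $Kq$ and over $K$ form isomorphic categories, and we recover the homotopy $2$-limits of \cite{MRR1}.
\end{rmk}

\subsection{The comparison functor}\label{sec:kappa}

\begin{const}
The \emph{nerve} $N\cC$ of an $n$-category is the completion of the discrete Segal $\Theta_n$-space $\Hom(-,\cC)$. Equivalently, it is obtained by applying $N$ to the homs of $\cC$ and completing \cite{GH}. Every object of $N\cC$ comes from $\cC$, we have $(N\cC)(x,y)\simeq N(\cC(x,y))$, and a cell of $\cC$ is an equivalence if and only if it is invertible in $N\cC$. For $n=2$, this nerve is equivalent to the one used in \cite{MRR1}, by \cite{MOR}. No completion is needed for gaunt $n$-categories \cite{BSP}, such as finite-dimensional polygraphs. We write $|\cC|=|N\cC|$.
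\end{const}

The proofs of the next two propositions are postponed to Sections~\ref{sec:nerve} and~\ref{sec:hom}. By a \emph{Steiner complex} we mean the polygraph associated with a finite strongly loop-free unital basis \cite{Ste}. This class contains the objects of $\Theta$ and the orientals, and is closed under subcomplexes, $\Sigma$ and $\otimes$.

\begin{prop}\label{prop:nerve}
The nerve induces a functor $N\colon\sn n\to\wk n$, which has a left adjoint $\St$. For a Steiner complex $A$ of any dimension, the map
\[\Map_{\sn n}(\tau_nA,\cC)\longrightarrow\Map(NA,N\cC)\]
is an equivalence. In other words, $\St L_nNA\simeq\tau_nA$.
\end{prop}

\begin{prop}\label{prop:hom}
Let $\cC$ be an $n$-category.
\begin{enumerate}[leftmargin=*]
\item The formula $\Phi(\cJ)=N[\cJ,\cC]^\ps$, for $\cJ$ cofibrant, defines a functor $\Phi\colon\sn n^\op\to\wk n$ that preserves limits. The space of objects of $\Phi(\cJ)$ is $\Map_{\sn n}(\cJ,\cC)$.
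\item There is an equivalence $\Phi(\St X)\simeq\Fun(X,N\cC)$, natural in $X\in\wk n$. It is the identity for $X=D^0$, and the adjunction equivalence on spaces of objects.
\item A cell of $\Phi(\cJ)$ of positive dimension is invertible if its values at all objects of $\cJ$ are.
\end{enumerate}
\end{prop}

\begin{thm}\label{thm:transpose}
Given an $(\infty,n)$-category $X$ and an $n$-category $\cC$, an object $\ell$ is an $(\infty,n)$-limit object of $K\colon X\to N\cC$ if and only if it is a homotopy $n$-limit object of the transpose $K^\flat\colon\St X\to\cC$.
\end{thm}

\begin{proof}
The homotopy $n$-limit objects of $K^\flat$ are its limits relative to $\Phi(\St X)$. The equivalence of Proposition~\ref{prop:hom}(2) takes $K^\flat$ to $K$, and it commutes with $\Delta$ by naturality with respect to $X\to D^0$. Now apply Lemma~\ref{lem:homs}.
\end{proof}

\begin{const}\label{const:kappa}
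Restriction along the counit $\varepsilon\colon\St N\cJ\to\cJ$ gives a functor
\[\kappa\colon\Phi(\cJ)\longrightarrow\Phi(\St N\cJ)\simeq\Fun(N\cJ,N\cC),\]
natural in $\cJ\in\sn n$. It commutes with $\Delta$ and is given by $N$ on spaces of objects. We call $\cJ$ \emph{admissible for $\cC$} if $\kappa$ induces an equivalence on the hom from $\Delta c$ to $K$, for all objects $c$ of $\cC$ and $K$ of $\Phi(\cJ)$. In that case, by Lemma~\ref{lem:homs}, the homotopy $n$-limit objects of any $K\colon\cJ\to\cC$ are the $(\infty,n)$-limit objects of $NK$. For example, Steiner complexes of dimension at most $n$ are admissible by Proposition~\ref{prop:nerve}.
\end{const}

\section{Consistency with the strict context}

We prove the positive part of Theorem~\ref{thmA}. The case $n\leq4$ is in Section~\ref{sec:four} and the case $d=1$ is in Section~\ref{sec:cat}.

\subsection{Consistency up to dimension four}\label{sec:four}

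\begin{defn}
A functor of $(\infty,n)$-categories is \emph{$m$-connected} if every lifting problem against $\partial D^k\to D^k$ with $0\leq k\leq m$ has a solution. Equivalently, it is essentially surjective on all $k$-fold homs for $0\leq k\leq m$.
\end{defn}

These are the $(m-1)$-surjective functors of \cite{LMRSW}, and they form the left class of a factorization system on $\wk n$ \cite[Theorem~5.3.7]{LMRSW}. So they are closed under coproducts, pushouts and transfinite composition. They also satisfy \emph{cancellation}: if $f$ and $gf$ are $m$-connected, so is $g$. The map $L_n(\partial D^k\to D^k)$ is $(k-1)$-connected.

We also use the rectification theorem \cite{Hau} for categories enriched in $\cat$. It says that $N$ identifies $\sn2$ with the full subcategory of $\wk2$ on the objects whose $2$-fold homs are discrete. The reflection onto this subcategory replaces each hom $\infty$-category by its homotopy category and completes \cite{GH}.

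\begin{lem}\label{lem:unit}
For $n\geq4$ and $X\in\wk n$, the unit $\eta\colon X\to N\St X$ is $3$-connected.
\end{lem}

\begin{proof}
We first choose a cell structure. Set $X_{-1}=\emptyset$. Obtain $X_k\to X$ from $X_{k-1}\to X$ by attaching a copy of $L_nD^k$ for each homotopy class of lifting problems against $\partial D^k\to D^k$. The map $X_{k-1}\to X_k$ is $(k-1)$-connected, so every map $\partial D^k\to X_k$ lifts to $X_{k-1}$. By induction and cancellation, $X_k\to X$ is $k$-connected. Hence $\colim_kX_k\to X$ is $m$-connected for all $m$. It is then an equivalence, by Whitehead's theorem on $n$-fold homs and descending induction.

By Proposition~\ref{prop:nerve}, we can represent $\St X_k$ by a cofibrant $n$-category $P_k$, obtained from $P_{k-1}$ by attaching the corresponding copies of $\tau_nD^k$. Then $\St X$ is represented by $P=\colim_kP_k$. Since $n\geq4$, the map $P_3\to P$ is bijective on cells of dimension at most $3$, so its nerve is $3$-connected. By cancellation, it suffices to show that $\eta_3\colon X_3\to NP_3$ is $3$-connected.

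The free $\infty$-category on a graph is its free category \cite[Tag~00J6]{Ker}, so $X_1\simeq NP_1$. For a $2$-category $\cC$ we have
\[\Map(X_2,N\cC)\simeq\Map_{\sn n}(P_2,\cC)\simeq\Map_{\sn2}(P_2,\cC),\]
so $X_2\to NP_2$ is the reflection described above. It is therefore $2$-connected, and for parallel $1$-cells $f,g$ of $P_1$ it induces a bijection
\begin{equation}\label{eq:pi0}
\pi_0X_2(f,g)\cong P_2(f,g).
\end{equation}
By cancellation, $\eta_3$ is $2$-connected. Every map $\partial D^2\to X_3$ lifts to $X_1$, so it remains to show that each functor $X_3(f,g)\to P_3(f,g)$ is full. Its target is a gaunt category. Since $X_2(f,g)\to X_3(f,g)$ is essentially surjective, \eqref{eq:pi0} shows that objects of $X_3(f,g)$ with the same image are equivalent. Thus identities lift, and lifts of composable morphisms can be composed after inserting equivalences. It is therefore enough to lift, with arbitrary source and target, each member of a generating set of morphisms of $P_3(f,g)$.

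Such a set is given by the cells $\beta\circ_1(p\circ_0\gamma\circ_0p')\circ_1\alpha$, where $\gamma$ is a generating $3$-cell, $p,p'$ are $1$-cells, and $\alpha,\beta$ are $2$-cells. The cell $\gamma$ is the image of one of the $3$-cells attached to form $X_3$, whose $1$-dimensional boundary we may take to lie in $X_1$. We whisker that cell by $p$ and $p'$, which lie in $X_1$, and then by lifts of $\alpha$ and $\beta$, which exist by \eqref{eq:pi0}. This gives the required lift.
\end{proof}

\begin{lem}\label{lem:counit}
For $n\geq4$ and an $n$-category $\cJ$, the counit $\varepsilon\colon\St N\cJ\to\cJ$ is represented by a map $i\colon Q\to Q'$ of cofibrant $n$-categories which attaches only cells $\tau_n(\partial D^l\to D^l)$ with $l\geq5$.
\end{lem}

\begin{proof}
The map $N\varepsilon$ has the section $\eta\colon N\cJ\to N\St N\cJ$. For $k\leq4$, Lemma~\ref{lem:unit} shows that every map $\partial D^k\to N\St N\cJ$ is equivalent to $\eta b$ for some $b$. If $z$ is a filler of $N\varepsilon\circ\eta b\simeq b$, then $\eta z$ is a filler of $\eta b$ over $z$. Hence $N\varepsilon$ is $4$-connected.

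Represent $\varepsilon$ by a fibration $p\colon Q\to\cJ$ with $Q$ cofibrant. As $p$ lifts equivalences, it has the strict right lifting property against $\partial D^k\to D^k$ for $k\leq4$. Factor $p=p'i$ by the small object argument for the maps $\tau_n(\partial D^l\to D^l)$ with $l\geq5$. The map $i$ is bijective on cells of dimension at most $3$, so $p'$ retains the lifting property for $k\leq4$. Thus $p'$ is a trivial fibration.
\end{proof}

\begin{prop}\label{prop:ff}
Let $m\in\{4,5\}$ and $n\geq m$. Given an $n$-category $\cJ$ and an $m$-category $\cC$, the functor $\kappa\colon\Phi(\cJ)\to\Fun(N\cJ,N\cC)$ induces equivalences on all $(m-3)$-fold homs.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:counit}, $\kappa$ is the nerve of $i^*\colon[Q',\cC]^\ps\to[Q,\cC]^\ps$. We show that $i^*$ has unique lifts against $\partial D^k\to D^k$ for $k\geq m-3$, so that it is an isomorphism on $(m-3)$-fold homs.

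For the lax homs, such a lifting problem asks to extend a functor with values in $\cC$ along the pushout-product of $\partial D^k\to D^k$ and $i$. This map attaches cells of dimension at least $k+5\geq m+2$. Parallel cells of $\cC$ of dimension at least $m+1$ are equal and bound a unique cell, so there is a unique extension.

This extension $D^k\otimes Q'\to\cC$ is pseudo if its restriction to $D^k\otimes Q$ is. Indeed, a mixed cell $x\otimes y$ with $y$ an attached cell has dimension at least $6$, so it is sent to an identity. We conclude by Lemma~\ref{lem:pseudo} and induction on the attachments.
\end{proof}

The first case of Theorem~\ref{thmA} follows, with no restriction on the dimension of the shape.

\begin{thm}\label{thm:four}
Let $K\colon\cJ\to\cC$ be a functor of $n$-categories, and suppose that $n\leq4$ or, more generally, that $\cC$ is a $4$-category. An object $\ell$ is a homotopy $n$-limit object of $K$ if and only if it is an $(\infty,n)$-limit object of $NK$.
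\end{thm}

\begin{proof}
By Remark~\ref{rmk:indep} we may assume $n\geq4$. Then $\kappa$ is fully faithful by Proposition~\ref{prop:ff}, so $\cJ$ is admissible for $\cC$.
\end{proof}

\subsection{Consistency for diagrams indexed by a category}\label{sec:cat}

Now let $n$ be arbitrary and fix an $n$-category $\cC$. A cofibrant replacement of a category generally has generators in every dimension up to $n$, so this case is not a consequence of the previous one.

\begin{lem}\label{lem:initial}
A category $\cA$ with an initial object is admissible for $\cC$.
\end{lem}

\begin{proof}
Choose a resolution $P\to\cA$, set $\cJ=\tau_nP$, and let $j$ be an object of $\cJ$ over the initial object. Since $\kappa$ commutes with evaluation at $j$, it suffices to show that
\[\ev_j\colon F(\Delta c,K)\longrightarrow N\cC(c,Kj)\]
is an equivalence both for $F=\Phi(\cJ)$ and for $F=\Fun(N\cA,N\cC)$.

Suppose that there is a natural transformation $t\colon\Delta\ev_j\Rightarrow\id_F$ such that all $t_{\Delta c}$ and all $\ev_j(t_K)$ are invertible. Put $s=t_K\circ\Delta(-)$. Then $\ev_j\circ s$ is composition with $\ev_j(t_K)$, and by naturality $s\circ\ev_j$ is precomposition with $t_{\Delta c}$. Both are equivalences, and hence so is $\ev_j$. For $F=\Fun(N\cA,N\cC)$, such a $t$ is induced by the transformation $h\colon D^1\times\cA\to\cA$ from the constant functor at the initial object to the identity.

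For $F=\Phi(\cJ)$, use the pushout-product axiom and the trivial fibration $\cJ\to\cA$ to lift $h$ to a functor
\[H\colon D^1\otimes\cJ\to\cJ\]
which is constant at $j$ on $\{0\}\otimes\cJ$ and on $D^1\otimes\{j\}$, and is the identity on $\{1\}\otimes\cJ$. Put $\cD=[\cJ,\cC]^\ps$. The evaluation $\ev\colon\cD\otimes\cJ\to\cC$ is pseudo. Consider
\[\cD\otimes D^1\otimes\cJ\xrightarrow{\ \cD\otimes H\ }\cD\otimes\cJ\xrightarrow{\ \ev\ }\cC,\qquad x\otimes u\otimes y\longmapsto\ev(x\otimes H(u\otimes y)).\]
This cell is an equivalence if $x$ and $u\otimes y$ have positive dimension. It is also an equivalence if $x$ is an object and $u,y$ have positive dimension, because all cells of $\cJ\simeq\cA$ of dimension at least $2$ are equivalences. By Lemma~\ref{lem:pseudo}, the transpose is therefore a functor $\cD\otimes D^1\to\cD$. The first case, with $y$ an object, and Proposition~\ref{prop:hom}(3) show that this functor is pseudo.

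We obtain a functor $\cD\to[D^1,\cD]^\ps$. By Proposition~\ref{prop:hom}(2) for the target $\cD$, its nerve is a functor $F\to\Fun(D^1,F)$, that is, a transformation $t\colon\Delta\ev_j\Rightarrow\id_F$. Its components are $t_K=KH$, so $t_{\Delta c}$ and $\ev_j(t_K)$ are identities.
\end{proof}

\begin{thm}\label{thm:cat}
Let $\cJ$ be an $n$-category equivalent to a category. Then $\cJ$ is admissible for every $n$-category $\cC$. In particular, an object $\ell$ is a homotopy $n$-limit object of $K\colon\cJ\to\cC$ if and only if it is an $(\infty,n)$-limit object of $NK$.
\end{thm}

\begin{proof}
We may take $\cJ$ to be a category $\cA$. By \cite[Theorem~7.10]{Gue}, the canonical cocone exhibits a category as the folk homotopy colimit of its slices. Reversing $1$-cells and applying the derived functor of $\tau_n$, we get
\[\cA\simeq\colim_{a\in\cA^\op}\cA_{a/}\quad\text{in }\sn n.\]
The nerve preserves this colimit. Indeed, the set of $k$-simplices of $\cA_{a/}$ is $\coprod_{a_0\to\dots\to a_k}\cA(a,a_0)$, and a representable presheaf has contractible colimit. Hence $\kappa$ for $\cA$ is the limit of the functors $\kappa$ for the categories $\cA_{a/}$. Homs in a limit are limits of homs, so the claim follows from Lemma~\ref{lem:initial}.
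\end{proof}

\section{Failure of consistency from dimension five on}

We express limits in one particular $5$-category through cohomology in Section~\ref{sec:coh}, give the two counterexamples in Section~\ref{sec:ex}, and prove Theorem~\ref{thmC} in Section~\ref{sec:nogo}.

\subsection{Limits in \texorpdfstring{$B^5\bZ$}{B5Z}}\label{sec:coh}

For a commutative monoid $G$, let $B^kG$ be the $k$-category with one cell in each dimension below $k$ and with $G$ as its set of $k$-cells. We denote its object by $*$. The nerve of $B^k\bZ$ is the space $K(\bZ,k)$.

\begin{notn}
The \emph{polygraphic cohomology} of $\cJ$ is $H^k_\pol(\cJ)=H^k\Hom(\ch P,\bZ)$, for a resolution $P\to\cJ$. The functor $\ch$ is left Quillen and its right adjoint takes $\bZ[k]$ to $B^k\bZ$ \cite{Gue}. So functors $P\to B^k\bZ$ are $k$-cocycles, $H^k_\pol(\cJ)=\pi_0\Map(\cJ,B^k\bZ)$, and $B^k\bZ$ is the loop object of $B^{k+1}\bZ$. For finite-dimensional $\cJ$, applying the nerve gives natural maps
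\[c^k\colon H^k_\pol(\cJ)\longrightarrow H^k(|\cJ|;\bZ).\]
We omit the coefficients from now on.
\end{notn}

\begin{lem}\label{lem:coh}
Let $n\geq5$, let $\cJ$ be a connected $5$-category, and let $K\colon\cJ\to B^5\bZ$ be a functor.
\begin{enumerate}[leftmargin=*]
\item The object $*$ is a homotopy $n$-limit object of $K$ if and only if $[K]=0$ in $H^5_\pol(\cJ)$ and $H^k_\pol(\cJ)=0$ for $1\leq k\leq4$.
\item The object $*$ is an $(\infty,n)$-limit object of $NK$ if and only if $c^5[K]=0$ and $H^k(|\cJ|)=0$ for $1\leq k\leq4$.
\item For $k\leq4$, the map $c^k$ is injective, and it is bijective if $\cJ$ is equivalent to a category. For a Steiner complex it is bijective for all $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\cC=B^5\bZ$. By Proposition~\ref{prop:hom}(3), all cells of $\Phi(\cJ)$ are invertible, so $\kappa$ is the map of spaces
\[\Map_{\sn n}(\cJ,B^5\bZ)\longrightarrow\Map(|\cJ|,K(\bZ,5)).\]
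As $N$ preserves loop objects, $\kappa$ induces $c^k$ on $\pi_{5-k}$ at the constant diagram. The object $*$ is a limit of $K$ relative to one of these spaces exactly when $K$ lies in the component of $\Delta*$ and $\Delta$ is an equivalence on loop spaces. This gives (1) and (2).

By Proposition~\ref{prop:ff}, $\kappa$ is an equivalence on $2$-fold homs, so it is injective on $\pi_1$ and bijective on $\pi_i$ for $i\geq2$. If $\cJ$ is equivalent to a category, $\kappa$ is an equivalence on the loop spaces at $\Delta*$ by Theorem~\ref{thm:cat}. The last claim is Proposition~\ref{prop:nerve} for the target $B^k\bZ$.
\end{proof}

\subsection{The two counterexamples}\label{sec:ex}

Both shapes are directed mapping cones.

\begin{const}\label{const:cone}
Let $G$ be $\bN^r$ or $\bZ^r$. Let $U_G$ be the $2$-category with one object, with $1$-cells the elements $g\in G$, and with a $2$-cell $(h,g)\colon g\to g+h$ for each $h\in G$. Horizontal composition is addition. The hom category of $U_G$ has the initial object $0$, so $|U_G|$ is contractible. There is a projection $U_G\to B^2G$ taking $(h,g)$ to $h$. The category $BG$ is a monoid under addition, and it acts on $U_G$ over $B^2G$ by translating $g$.

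For a functor $\varphi\colon Y\to B^2G$ with $Y$ finite-dimensional, set
\[E(Y,\varphi)=Y\times_{B^2G}U_G.\]
Its objects are those of $Y$. Its cells of positive dimension are pairs $(y,g)$, where $y$ is a cell of $Y$ and $g\in G$ labels the $1$-dimensional source. For a $2$-cell $y\colon u\to v$ we have $(y,g)\colon(u,g)\to(v,g+\varphi(y))$.

Given a finite family of such functors $\varphi_i\colon Y_i\to B^2G$, let $\cM=\cM_G((\varphi_i)_i)$ have objects $x$ and $z_i$, and homs
\[\cM(x,x)=BG,\qquad\cM(z_i,x)=E(Y_i,\varphi_i),\qquad\cM(z_i,z_i)=D^0.\]
The other homs are empty, and composition is given by the actions of $BG$. For a $k$-cell $y$ of $Y_i$, let $\sigma y$ be the $(k+1)$-cell of $\cM$ given by $y$ if $k=0$ and by $(y,0)$ if $k>0$.
\end{const}

The following is proved in Section~\ref{sec:cones}.

\begin{prop}\label{prop:cone}
Let $\cM$ be as in Construction~\ref{const:cone}.
\begin{enumerate}[leftmargin=*]
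\item The space $|\cM|$ is obtained from $|B^2G|\simeq K(\bZ^r,2)$ by attaching a cone along each map $|\varphi_i|$.
\item Suppose that $G=\bN^r$ and that the $Y_i$ are finite polygraphs. Then $\cM$ is a polygraph. Its generators are the objects, the $2$-cells $\alpha_1,\dots,\alpha_r$ forming the basis of $G$, and the cells $\sigma y$ for $y$ a generator of some $Y_i$. In $\ch\cM$ we have $d\alpha_s=0$ and
\[d\sigma y=\begin{cases}x-z_i&\text{if }\dim y=0,\\ \sigma dy+\varphi_i(y)&\text{if }\dim y=2,\\ \sigma dy&\text{otherwise.}\end{cases}\]
\end{enumerate}
\end{prop}

\begin{notn}\label{notn:W}
Let $\cW=\cM_{\bN^2}(\varphi_1,\varphi_2)$, where $\varphi_1,\varphi_2\colon B^2\bN\to B^2\bN^2$ are the coordinate inclusions. By Proposition~\ref{prop:cone}, it is the polygraph with the nine generators
\[x,\quad z_i,\quad f_i\colon z_i\to x,\quad\alpha_i\colon\id_x\Rightarrow\id_x,\quad\gamma_i\colon\id_{f_i}\Rrightarrow\alpha_i\circ_0f_i\qquad(i=1,2).\]
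Let $\overline\cW$ be the $2$-category obtained from $\cW$ by replacing $\cW(z_i,x)\cong U_\bN\times B\bN$ with its quotient $B\bN$, on which $B\bN^2$ acts through the coordinate other than $i$.
\end{notn}

\begin{thm}\label{thm:ex1}
For $n\geq5$, the constant diagram $K\colon\overline\cW\to B^5\bZ$ has a homotopy $n$-limit object, while $NK$ has no $(\infty,n)$-limit object.
\end{thm}

\begin{proof}
The space $|\cW|$ is obtained from $\CP^\infty\times\CP^\infty$ by coning off the two axes, so it is $\CP^\infty\wedge\CP^\infty$. The quotient map $\cW\to\overline\cW$ is bijective on objects and becomes an equivalence on homs after applying $|-|$. Hence $|\overline\cW|\simeq|\cW|$ and $H^4(|\overline\cW|)\cong\bZ$. By Lemma~\ref{lem:coh}(2), $NK$ has no limit object.

Since $df_i=x-z_i$ and $d\gamma_i=\alpha_i$, we have $H^k_\pol(\cW)=0$ for $k>0$. For $1\leq k\leq4$, the composite
\[H^k_\pol(\overline\cW)\xrightarrow{\ c^k\ }H^k(|\overline\cW|)\xrightarrow{\ \cong\ }H^k(|\cW|)\]
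is injective by Lemma~\ref{lem:coh}(3), and by naturality it factors through $H^k_\pol(\cW)$. So $H^k_\pol(\overline\cW)=0$ in this range, and $*$ is a homotopy $n$-limit object by Lemma~\ref{lem:coh}(1).
\end{proof}

\begin{thm}\label{thm:ex2}
There are a $5$-category $\cJ$, equivalent to a $2$-category, and a functor $K\colon\cJ\to B^5\bZ$ such that, for $n\geq5$, the diagram $NK$ has an $(\infty,n)$-limit object, while $K$ has no homotopy $n$-limit object.
\end{thm}

\begin{proof}
Let $\Pi$ be the face poset of a finite triangulation of $\CP^2$, let $P\to\Pi$ be a resolution, and set $Y=\tau_4P$. By Lemma~\ref{lem:coh}(3), there are functors $\varphi\colon Y\to B^2\bZ$ and $\psi\colon Y\to B^4\bZ$ whose nerves represent generators of $H^2(\CP^2)$ and $H^4(\CP^2)$. Set $\cJ=\cM_\bZ(\varphi)$. Let $K$ be constant on $\cJ(x,x)$ and given on $\cJ(z,x)$ by the $B\bZ$-invariant functor
\[E(Y,\varphi)\longrightarrow Y\xrightarrow{\ \psi\ }B^4\bZ.\]

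For parallel $1$-cells $u,v$ of $Y$, the hom $Y(u,v)$ is equivalent to $D^0$. So $\varphi$ takes a single value $\varphi(u,v)$ on it, and $\varphi(v,u)=-\varphi(u,v)$. The hom in $\cJ$ from the $2$-cell $(u,g)$ to the $2$-cell $(v,g')$ is $Y(u,v)$ if $g'=g+\varphi(u,v)$, and is empty otherwise. As this condition is symmetric, $\cJ\to\tau_2\cJ$ is an equivalence.

By Proposition~\ref{prop:cone}(1), $|\cJ|\simeq\CP^\infty/\CP^2$, whose cohomology vanishes in degrees $1$ to $5$. So $*$ is an $(\infty,n)$-limit object of $NK$ by Lemma~\ref{lem:coh}(2). By Lemma~\ref{lem:coh}(1), it remains to show that $[K]\neq0$ in $H^5_\pol(\cJ)$. We do so by restricting $K$ to a polygraph.

Let $\cO$ be the Steiner complex whose chain complex is that of the order complex of $\Pi$. It is the union of the orientals $\cO_S$ on the non-empty chains $S\subset\Pi$. Lift the canonical functor $\cO\to\Pi$ to $j\colon\cO\to Y$. Then $|j|$ is an isomorphism on cohomology (compare \cite{AM2}). Indeed, by Theorem~\ref{thm:pasting} below, $|\cO|$ is the colimit of the spaces $|\cO_S|$, which have the cohomology of a point by Lemma~\ref{lem:coh}(3), and $|\Pi|$ is the colimit of the contractible spaces $|S|$. Therefore $c^4[\psi j]\neq0$, and the cocycle $\psi j$ on $\ch\cO$ is not a coboundary.

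Let $\len(u)$ be the number of edges in a $1$-cell $u$ of $\cO$. For an integer $b$, define a $2$-cocycle on $\cO$ by
\[\varphi'(y)=\varphi(jy)+b\,(\len(v)-\len(u))\qquad\text{for }y\colon u\to v.\]
Each of the finitely many generating $2$-cells goes from one edge to two edges. So for large $b$ we obtain a functor $\varphi'\colon\cO\to B^2\bN$. Writing $s_1y$ for the $1$-dimensional source of $y$, the formula
\[(y,g)\longmapsto(jy,\ g-b\len(s_1y))\]
defines a functor $E(\cO,\varphi')\to E(Y,\varphi)$, equivariant along $B\bN\to B\bZ$. It induces a functor $\cM_\bN(\varphi')\to\cJ$, along which $K$ restricts to the $5$-cocycle $\sigma y\mapsto\psi(jy)$. By Proposition~\ref{prop:cone}(2), $\cM_\bN(\varphi')$ is a polygraph, and $\sigma$ identifies the differential $\ch_4\cO\to\ch_3\cO$ with its differential from degree $5$ to degree $4$. Hence this $5$-cocycle is not a coboundary, and $[K]\neq0$.
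\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Condition (3) implies (1) and (2) by Theorems~\ref{thm:four} and~\ref{thm:cat}. If $n\geq5$ and $d\geq2$, then (1) fails by Theorem~\ref{thm:ex1} and (2) fails by Theorem~\ref{thm:ex2}.
\end{proof}

\subsection{Other notions of cone}\label{sec:nogo}

One might try to restore consistency by replacing $\Phi$ with another notion of diagrams and transformations. The next result shows that any replacement must violate a basic gluing property, which $\Phi$ has by Proposition~\ref{prop:hom}(1).

\begin{thm}\label{thm:nogo}
Let $n\geq5$. Let $F$ be a contravariant functor from the full subcategory of $3\cat$ on the finite polygraphs to $\wk n$, with $F(D^0)=NB^5\bZ$, which takes one-point unions to pullbacks. Then, for some finite polygraph $\cJ$, the limits of $\Delta*$ relative to $F(\cJ)$ differ from the $(\infty,n)$-limit objects of the constant diagram $N\cJ\to NB^5\bZ$.
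\end{thm}

\begin{proof}
Suppose that they always agree, and write $\Psi(\cJ)=F(\cJ)(\Delta*,\Delta*)$. The polygraph $\cW$ is the union at $x$ of two copies $\cW_1,\cW_2$ of $\cM_\bN(\id_{B^2\bN})$. Each $|\cW_i|$ is contractible by Proposition~\ref{prop:cone}(1), so $*$ is a limit of $\Delta*$ relative to $F(\cW_i)$, with some cone $\lambda_i$. The composite of $\lambda_i\circ\Delta(-)$ with $\ev_x\colon\Psi(\cW_i)\to\Psi(D^0)$ is composition with a $1$-cell of $NB^5\bZ$, which is invertible. So $\ev_x$ is an equivalence for $\cW_1$ and $\cW_2$. Since $\Psi(\cW)\simeq\Psi(\cW_1)\times_{\Psi(D^0)}\Psi(\cW_2)$, it is an equivalence for $\cW$, and so is its section $\Delta$. Thus $*$ is a limit relative to $F(\cW)$. But $H^4(|\cW|)\neq0$, so it is not an $(\infty,n)$-limit object, by Lemma~\ref{lem:coh}(2).
\end{proof}

\section{Auxiliary results}

It remains to prove three propositions. Section~\ref{sec:nerve} proves Proposition~\ref{prop:nerve}, Sections~\ref{sec:gray} and~\ref{sec:hom} prove Proposition~\ref{prop:hom}, and Section~\ref{sec:cones} proves Proposition~\ref{prop:cone}. Of the results above, only Lemma~\ref{lem:pseudo} is used. We need the following case of the pasting theorem.

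\begin{thm}[{\cite[Theorems~B and~C]{Cam}}]\label{thm:pasting}
Let $A$ be a Steiner complex of dimension at most $m$, obtained from a subcomplex $A'$ by attaching one $k$-cell. Then $NA\simeq NA'\amalg_{\partial D^k}D^k$ in $\wk m$.
\end{thm}

\subsection{Properties of the nerve}\label{sec:nerve}

\begin{proof}[Proof of Proposition~\ref{prop:nerve}]
We argue by induction on $n$, starting from the inclusion of sets into spaces. The nerve of an equivalence is fully faithful and essentially surjective, so $N$ is defined on $\sn n$. The comparison map for a product, or for a pullback along a fibration, is fully faithful by induction. It is essentially surjective: this is clear for products, and holds for pullbacks because fibrations lift equivalences. So $N\colon\sn n\to\wk n$ preserves limits.

Consider the map $\Map_{\sn n}(D^k,\cC)\to\Map(D^k,N\cC)$ for $k\leq n$. For $k=0$ it is bijective on $\pi_0$, since two objects are homotopic exactly when they are equivalent; see the path object in \cite{LMW}. Both sides preserve limits in $\cC$. Replacing $\cC$ by its cotensor with a space $T$, we see that the map is bijective on homotopy classes of maps from every $T$, so it is an equivalence. For $k>0$, take fibers over a pair of objects $x,y$. Since $\Sigma\colon(n-1)\cat\to n\cat_{\partial D^1/}$ is left Quillen, the map on fibers is the corresponding map for $D^{k-1}$ and $\cC(x,y)$, which is an equivalence by induction.

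The objects $X$ for which $\Map(X,N-)$ is corepresentable are closed under colimits and include the disks, which generate $\wk n$. So $\St$ exists. Cell attachments of Steiner complexes of dimension at most $n$ are pushouts in $\sn n$, and they are pushouts in $\wk n$ by Theorem~\ref{thm:pasting}. This gives the last claim when $\dim A\leq n$. In general, choose $m\geq n,\dim A$ and use $\Map_{\sn n}(\tau_nA,\cC)\simeq\Map_{\sn m}(A,\cC)$.
\end{proof}

\subsection{The Gray product and the cartesian product}\label{sec:gray}

It is known that the cartesian product of weak higher categories is a localization of the Gray product; see \cite{Hau2} for dimension $2$ and the introduction of \cite{GHe}. We derive the precise form that we need from Theorem~\ref{thm:pasting}. The square \eqref{eq:susp} below is a two-variable version of the formula for the Gray cylinder of a suspension, as found in \cite{AM,Lou}.

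In this subsection we identify gaunt categories with their nerves, and take colimits in $\wk m$ for $m$ large. For a set $S$ of cells of $X$ of positive dimension, let $X[S^{-1}]$ be the pushout along the corresponding maps $D^k\to D^{k-1}$. By completeness these maps are epimorphisms, and $\Map(X[S^{-1}],Z)$ is the subspace of $\Map(X,Z)$ of functors inverting $S$. The functor $\Sigma$ preserves colimits when regarded as taking values under $\partial D^1$. Writing $\vee$ for gluing end to end, we have for disks $A$ and $B$ \cite[\S4]{Rez}
\begin{equation}\label{eq:rezk}
\Sigma A\times\Sigma B\simeq(\Sigma A\vee\Sigma B)\amalg_{\Sigma(A\times B)}(\Sigma B\vee\Sigma A).
\end{equation}

\begin{lem}\label{lem:pointwise}
A cell of $\Fun(Y,Z)$ of positive dimension is invertible if its values at all objects of $Y$ are. Consequently, $X[S^{-1}]\times Y$ is the localization of $X\times Y$ at the cells $(s,y)$, for $s\in S$ and $y$ an object.
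\end{lem}

\begin{proof}
The class of $Y$ satisfying the first claim is closed under colimits and contains $D^0$. So let $Y=\Sigma B$ with $B$ a disk. Let $k\geq1$ and $A=D^{k-1}$. We must show that inverting the top cells of the two copies of $\Sigma A$ in \eqref{eq:rezk} yields $D^{k-1}\times\Sigma B$. For $k=1$ it yields $\Sigma B\amalg_{\Sigma B}\Sigma B\simeq\Sigma B$. For $k\geq2$ and $A'=D^{k-2}$ it yields
\[(\Sigma A'\vee\Sigma B)\amalg_{\Sigma(A\times B)}(\Sigma B\vee\Sigma A').\]
Both maps in this pushout factor through the epimorphism $\Sigma(A\times B)\to\Sigma(A'\times B)$, so the pushout is $\Sigma A'\times\Sigma B$ by \eqref{eq:rezk}. The second claim follows by adjunction.
\end{proof}

\begin{prop}\label{prop:gray}
For Steiner complexes $A$ and $B$, let $T(A,B)$ be the localization of $A\otimes B$ at its mixed cells. The two projections induce an equivalence $T(A,B)\to A\times B$.
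\end{prop}

\begin{proof}
By Lemma~\ref{lem:pseudo}(1), $T(A,B)$ is also the localization at the mixed generators. We use induction on $\dim A+\dim B$.

Suppose that $A=A'\amalg_{\partial D^k}D^k$. The inclusions $\partial D^k\otimes B\to D^k\otimes B$ and $A'\otimes B\to A\otimes B$ attach the same cells, one for each generator of $B$. So they form a pushout square by Theorem~\ref{thm:pasting}. Localizing, we see that $T(-,B)$ takes this cell attachment to a pushout, as does $-\times B$. The same holds in the second variable. It therefore suffices to treat two disks, and the claim is trivial if one of them is $D^0$. We change notation and consider $T(\Sigma A,\Sigma B)$ for disks $A$ and $B$.

Let $\iota\colon\iota^-\to\iota^+$ be the generator of $D^1$. Denote the objects of a suspension by $v^-,v^+$ and its other generators by $\sigma a$. Let $F\subset\Sigma A\otimes\Sigma B$ be the subcomplex of non-mixed generators. It is the coproduct of $\Sigma A\vee\Sigma B$ and $\Sigma B\vee\Sigma A$ under $\partial D^1$. We claim that there is a pushout
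\begin{equation}\label{eq:susp}
\begin{tikzcd}
\Sigma(A\otimes\partial D^1\otimes B)\arrow[r]\arrow[d]&\Sigma(A\otimes D^1\otimes B)\arrow[d,"f"]\\
F\arrow[r]&\Sigma A\otimes\Sigma B.
\end{tikzcd}
\end{equation}
By \cite{Ste}, we can define $f$ as a positive augmented chain map. Put $e(a)=1$ if the generator $a$ is an object, and $e(a)=0$ otherwise. Set $f(v^\pm)=v^\pm\otimes v^\pm$ and
\[f\sigma(a\otimes\iota\otimes b)=\sigma a\otimes\sigma b,\qquad f\sigma(a\otimes\iota^\pm\otimes b)=e(a)\,v^\pm\otimes\sigma b+e(b)\,\sigma a\otimes v^\mp.\]
The second formula describes the two composites of $\Sigma(A\otimes B)\to\Sigma(A\times B)$ with the maps in \eqref{eq:rezk}. Since $d\sigma a=\sigma da+e(a)(v^+-v^-)$, both $d(\sigma a\otimes\sigma b)$ and $fd\sigma(a\otimes\iota\otimes b)$ are equal to
\[\sigma da\otimes\sigma b-(-1)^{\dim a}\sigma a\otimes\sigma db+e(a)(v^+-v^-)\otimes\sigma b-e(b)\,\sigma a\otimes(v^+-v^-).\]
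So $f$ is a chain map.

We check that $f$ takes the generating cell $\sigma(a\otimes\iota\otimes b)$ to the generating cell $\sigma a\otimes\sigma b$ itself, and not to a whiskering of it. Write $a_i^-$ and $a_i^+$ for the chains of the $i$-dimensional source and target of a generator $a$, with $a_i^\pm=0$ for $i>\dim a$. For a sign $\nu$ we have $(a\otimes b)_r^\nu=\sum_{i+j=r}a_i^\nu\otimes b_j^{(-1)^i\nu}$ by \cite[Appendix~A]{AM}. Hence
\[(a\otimes\iota\otimes b)_r^\nu=\sum_{i+j=r}a_i^\nu\otimes\iota^{(-1)^i\nu}\otimes b_j^{(-1)^i\nu}+\sum_{i+j=r-1}a_i^\nu\otimes\iota\otimes b_j^{(-1)^{i+1}\nu},\]
and $f\sigma$ takes this to
\[v^\nu\otimes\sigma b_r^\nu+\sigma a_r^\nu\otimes v^{(-1)^{r+1}\nu}+\sum_{i+j=r-1}\sigma a_i^\nu\otimes\sigma b_j^{(-1)^{i+1}\nu}=(\sigma a\otimes\sigma b)_{r+1}^\nu.\]
The two rows of \eqref{eq:susp} therefore attach the same cells, and the square is a pushout by Theorem~\ref{thm:pasting}.

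Now invert the cells $\sigma a\otimes\sigma b$. The left map of \eqref{eq:susp} factors through $\Sigma(A\times B\amalg A\times B)$, and $A\times B\simeq T(A,B)$ by induction. It follows that
\[T(\Sigma A,\Sigma B)\simeq F\amalg_{\Sigma(A\times B\,\amalg\,A\times B)}\Sigma V,\]
where $V$ is the localization of $A\otimes D^1\otimes B$ at all generators $a\otimes\iota\otimes b$ and at the generators $a\otimes\iota^\pm\otimes b$ with $a$ and $b$ of positive dimension. These are the mixed generators for the two factors $A\otimes D^1$ and $B$, together with the $(a\otimes\iota)\otimes b$ for $b$ an object. Using the induction hypothesis and Lemma~\ref{lem:pointwise} twice each, we get
\[V\simeq(A\otimes D^1)[\{a\otimes\iota\}^{-1}]\times B\simeq A\times D^1[\iota^{-1}]\times B\simeq A\times B.\]
So $T(\Sigma A,\Sigma B)$ is the pushout in \eqref{eq:rezk}, compatibly with the projections.
\end{proof}

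\subsection{The nerve of the pseudo-hom}\label{sec:hom}

\begin{proof}[Proof of Proposition~\ref{prop:hom}]
Let $\cJ$ be cofibrant and $\theta\in\Theta_n$. Proposition~\ref{prop:nerve} and the monoidal model structure give equivalences
\begin{equation}\label{eq:lax}
\Map(\theta,N[\cJ,\cC]^\lax)\simeq\Map_{\sn n}(\theta,[\cJ,\cC]^\lax)\simeq\Map_{\sn n}(\tau_n(\theta\otimes\cJ),\cC),
\end{equation}
natural in $\theta$ and $\cJ$. Whether a functor is pseudo depends only on the homotopy class of its nerve. So the pseudo functors form a union of components $M(\theta,\cJ)$ of this space.

Let $w\colon u\to v$ be an equivalence cell of $[\cJ,\cC]^\lax$, of dimension $k\leq n$, whose source is pseudo. By completeness, $w$ and $\id_u$ lie in the same component of \eqref{eq:lax} for $\theta=D^k$, so $w$ is pseudo. The same applies to an inverse of $w$ and to the cells witnessing invertibility, so $w$ is an equivalence in $[\cJ,\cC]^\ps$. A functor of $(\infty,m)$-categories is a monomorphism if it is one on homs and every equivalence between the images of two objects lifts to an equivalence between them. By descending induction on iterated homs, $N[\cJ,\cC]^\ps\to N[\cJ,\cC]^\lax$ is therefore a monomorphism. Every map $\theta\to N[\cJ,\cC]^\ps$ is represented by a strict functor, so
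\[\Map(\theta,\Phi(\cJ))\simeq M(\theta,\cJ).\]

A weak equivalence between cofibrant objects is a homotopy equivalence, so $M(\theta,-)$ inverts it. The space \eqref{eq:lax} takes coproducts in $\cJ$ to products, and pushouts along cofibrations to pullbacks. So does $M(\theta,-)$: such a colimit is generated by the images of its pieces, so by Lemma~\ref{lem:pseudo}(2) a functor is pseudo if it is so on each piece. Together with the case $\theta=D^0$, this proves (1).

For $\theta'\in\Theta_n$, Proposition~\ref{prop:nerve} identifies $M(\theta,\theta')$ with the space of functors $N(\theta\otimes\theta')\to N\cC$ that invert the mixed cells. By Proposition~\ref{prop:gray} this is $\Map(\theta\times\theta',N\cC)$, naturally in both variables. So $\Phi(\St-)$ and $\Fun(-,N\cC)$ agree on $\Theta_n$. Both take colimits to limits, and $\wk n$ is a localization of presheaves on $\Theta_n$, so they agree everywhere. The cases $\theta'=D^0$ and $\theta=D^0$ give the remaining assertions of (2).

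The class of $\cJ$ satisfying (3) contains the disks by (2) and Lemma~\ref{lem:pointwise}. It is closed under colimits by (1), and the disks generate $\sn n$ under colimits.
\end{proof}

\subsection{Directed mapping cones}\label{sec:cones}

\begin{proof}[Proof of Proposition~\ref{prop:cone}(1)]
The space $\mathbb T=|BG|$ is an $r$-dimensional torus with its usual group structure, and $|B^2G|\simeq B\mathbb T$. The $\infty$-category $L_1N\cM$ has $\mathbb T$ as endomorphisms of $x$, and the $\mathbb T$-space $|E(Y_i,\varphi_i)|$ as maps from $z_i$ to $x$. By straightening \cite[\S2.2.1]{HTT}, it is obtained from $B\mathbb T$ by attaching left cones along the maps $|E(Y_i,\varphi_i)|_{h\mathbb T}\to B\mathbb T$. It suffices to identify these maps with the $|\varphi_i|$.

We claim that the projection induces an equivalence $|E(Y,\varphi)|_{h\mathbb T}\to|Y|$. Choose $m\geq2,\dim Y$. For an $m$-category $A$, the space $|A|$ is the colimit of the presheaf $\Hom(-,A)$ on $\Theta_m$. Since colimits of presheaves are stable under pullback, we have a $\mathbb T$-equivariant equivalence
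\[|E(Y,\varphi)|\simeq\colim_{\theta\to Y}|E(\theta,\varphi|_\theta)|.\]
So we may assume that $Y=\theta=[k](\theta_1,\dots,\theta_k)$.

For $i\leq j$, the objects of $\theta(i,j)=\theta_{i+1}\times\dots\times\theta_j$ form a product of linear orders, with a greatest element $u_{ij}$. The hom from $u$ to $u'$ has contractible realization if $u\leq u'$, and is empty otherwise. In the first case $\varphi$ takes a single value $\varphi(u,u')$ on it. Hence $L_1N$ of the hom $E(\theta,\varphi)(i,j)$ is the poset of pairs $(u,g)$ in which $(u,g)\leq(u',g')$ if and only if $u\leq u'$ and $g'=g+\varphi(u,u')$. The function $g+\varphi(u,u_{ij})$ is constant on components. So each component contains exactly one pair $(u_{ij},g)$, and this is its greatest element. The $1$-cells $(u_{ij},g)$ form a $BG$-stable subcategory $[k]\times BG$ of $E(\theta,\varphi)$, and we have shown that its inclusion is an equivalence on realizations of homs. Thus $|E(\theta,\varphi)|\simeq\mathbb T$ equivariantly, which proves the claim.

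The resulting map $|Y|\simeq|E(Y,\varphi)|_{h\mathbb T}\to B\mathbb T$ is natural in $(Y,\varphi)$. So it is $|\varphi|$ followed by the map for $(B^2G,\id)$. The latter has the contractible fiber $|U_G|$, and is therefore an equivalence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cone}(2)]
By the Eckmann--Hilton argument, $B^2\bN^r$ is the polygraph generated by $x,\alpha_1,\dots,\alpha_r$. A functor $K\colon\cM\to\cC$ consists of a functor $B^2G\to\cC$, objects $Kz_i$, and $BG$-equivariant functors $E(Y_i,\varphi_i)\to\cC(Kz_i,Kx)$.

Let $F$ be an $\omega$-category with an action of $BG$, so that $G$ acts on each hom of $F$. Define an $\omega$-category $RF$ with the same objects and $1$-cells as $F$, and with $2$-fold homs
\[RF(u,v)=\coprod_{h\in G}F(u,h\cdot v).\]
The $\circ_1$-composite of $w\in F(u,h\cdot v)$ and $w'\in F(v,h'\cdot v')$ is $(h\cdot w')\circ_1w$, and the other compositions are those of $F$. The index $h$ is added under $\circ_0$ and $\circ_1$, and so defines a functor $RF\to B^2G$. Functors $f\colon Y\to RF$ over $B^2G$ correspond bijectively to equivariant functors $E(Y,\varphi)\to F$, by the formula $(y,g)\mapsto h_g(f(y))$, where $h_g$ denotes the action of $g$.

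Suppose that $Y$ is obtained from $Y'$ by attaching a $k$-cell $y$. By this correspondence, extending an equivariant functor from $E(Y',\varphi)$ to $E(Y,\varphi)$ amounts to choosing a $k$-cell of $F$ whose boundary is the image of the boundary of $(y,0)$, or an object if $k=0$. Taking $F=\cC(Kz_i,Kx)$, we see that attaching $y$ to $Y_i$ freely attaches $\sigma y$ to $\cM$. This gives the generators.

If $y$ is a $1$-cell, the class of $(y,g)$ in $\ch_2\cM$ is $\sigma[y]+g$. If $y$ has dimension at least $2$, then $(y,g)$ is a whiskering of $(y,0)$, and its class is $\sigma[y]$. The formula for the differential now follows from the sources and targets in $E(Y_i,\varphi_i)$.
\end{proof}

\end{document}
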